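# A short proof of the classification of $\mathbb C$-boundaries with at most six crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathbb C$-boundary is a link cut out by a complex algebraic curve on the boundary of a smoothly embedded 4-ball in $\mathbb C^2$. Those with at most five crossings were classified by Kruzhilin and Orevkov, and those with six crossings by Orevkov. We give a simpler proof of this classification. One operation on braid words produces all the non-quasipositive strong $\mathbb C$-boundaries in this range, and two inequalities for Rasmussen's invariant give the restrictions. We also settle the two cases in which strongness was left open.

## 1. Introduction

Following Boileau and Rudolph [3], we call an oriented link $L\subset S^3$ a *$\mathbb C$-boundary* if $(S^3,L)$ is diffeomorphic to the oriented boundary of a pair $(B,A\cap B)$. Here $B\subset\mathbb C^2$ is a smoothly embedded closed 4-ball, and $A$ is a possibly singular algebraic curve transverse to $\partial B$. The $\mathbb C$-boundary is *strong* [7] if $A\setminus B$ can be chosen connected. Quasipositive links, strong $\mathbb C$-boundaries and $\mathbb C$-boundaries form three classes $\mathcal Q\subset\mathcal{SB}\subset\mathcal B$.

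Kruzhilin and Orevkov [7] determined these classes up to five crossings. Orevkov [12] did so for six crossings, except for the membership of two links in $\mathcal{SB}$. His realizations use isotopies of thickened bands, a sequence of pictures for each link, and a graph criterion for strongness. His restrictions use the Immersed Thom Conjecture, its consequences from [7], and tabulated values of two slice Euler characteristics.

We reprove the whole classification (Theorem 3.1). Proposition 2.2, whose proof is a few lines of braid algebra, replaces the pictures and yields strongness automatically. Proposition 3.3 replaces gauge theory and the slice Euler characteristics by an invariant that is read off a diagram. Both links left open in [12] turn out not to be strong.

The idea of making an unwanted band harmless by adding positive bands is Orevkov's, and Proposition 2.2 is an algebraic form of it (see §4.1). The realizations in §2.4 are due to [7]. The use of Khovanov homology in place of gauge theory goes back to Rasmussen [13]. Cobordisms to torus knots are applied to $\mathbb C$-boundaries in [12, §4.1], by way of the squeezed knots of [4].

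## 2. Realization of $\mathbb C$-boundaries

### 2.1. Notation and terminology

We write $L^*$ for the mirror image of $L$, $-L$ for its reverse, and $O$ for the unknot. The three classes are invariant under $L\mapsto-L$ (use complex conjugation, or read the braid backwards), so we list links up to reversal. In braid words, $i$ and $\bar i$ stand for $\sigma_i$ and $\sigma_i^{-1}$, and $\sim$ denotes conjugacy. We use the following links, with table names as in [8], [12].

- $T_k$ is the closure of $\sigma_1^k$. Thus $T_2$ is the positive Hopf link, $T_3=3_1$, and $T_4=\mathrm{L4a1}(1)$.
- $R=\mathrm{L4a1}(0)^*$ bounds an unknotted annulus and has linking number $2$.
- $W$ is the Whitehead link, the closure of $\bar211\bar21$.
- $M=\mathrm{L6a5}(0,1)$ is the closure of $\bar211\bar211$.
- $G=\mathrm{L6a1}(0)^*$ bounds the plumbing of a row of three Hopf bands with signs $+,-,+$. Its linking number is $2$.
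- $N=\mathrm{L6n1}(0,0)$ is the closure of $\bar1\bar1\cdot2112$, that is, $T_2^*$ together with its braid axis. Hence $N^*$ is the torus link $T(3,3)$ with one component reversed.

A *band* in the braid group $B_n$ is a conjugate of $\sigma_1$ (a *positive* band) or of $\sigma_1^{-1}$. A *word* is a sequence of bands $w=(x_1,\dots,x_k)$. It defines Rudolph's braided surface $S(w)$ in a bidisk $D\times D'$. This is an $n$-sheeted covering of $D$ with $k$ simple branch points and monodromies $x_1,\dots,x_k$. It has $\chi=n-k$, and its boundary is the closure of $x_1\cdots x_k$. We use two results of Rudolph.

**(R1)** [16] The oriented diffeomorphism type of $(D\times D',S(w))$ is preserved by the following moves and their inverses:

- the Hurwitz move $(x,y)\mapsto(xyx^{-1},x)$ on adjacent letters;
- simultaneous conjugation of all letters;
- stabilization, which passes to $B_{n+1}$ and appends $\sigma_n^{\pm1}$.

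Cyclic shifts are compositions of the first two moves.

**(R2)** [15], [18, Thm. 69] If all the bands are positive, then $(D\times D',S(w))\cong(B,A\cap B)$, where $A$ is an algebraic curve and $B$ is a product of two closed topological disks in $\mathbb C$.

### 2.2. The construction

Call $w$ *realizable* if $(D\times D',S(w))\cong(B,A\cap B)$ for some $A$ and $B$ as in §1 such that $A\setminus B$ has no bounded component. This property is preserved by the moves of (R1). Words of positive bands are realizable, by the maximum principle, because the ball in (R2) is polynomially convex.

**Lemma 2.1.** *If $w$ is realizable, then $\partial S(w)$ is a strong $\mathbb C$-boundary, and every subword of $w$ is realizable.*

*Proof.* Choose a linear function $\lambda$ that is proper on $A$. Every component of $A\setminus B$ is unbounded, so $\lambda$ takes all sufficiently large values on it. A distant line $\{\lambda=\mathrm{const}\}$ therefore meets all these components and misses $B$. Adding this line to $A$ makes $A\setminus B$ connected.

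For the second claim it suffices, after a cyclic shift, to delete the last letter. Choose a disk $D_0\subset\operatorname{Int}D$ over which $S(w)$ is $S(x_1,\dots,x_{k-1})$. Take $D_0\times D'$, with $D'$ slightly shrunk, as the new ball. Each component of the rest of $S(w)$ covers $D\setminus D_0$. Hence it reaches $\partial S(w)$, where it joins an unbounded component of $A\setminus B$. $\square$

Below, $X$ and $X'$ denote words, possibly empty, and also their products.

**Proposition 2.2.** *Put $v=\sigma_{n-1}$ and $u=\sigma_n$. Suppose that the word $(v,\dots,v,X,X')$, beginning with $m\ge1$ copies of $v$, is realizable in $B_n$. Then the word*
$$(u^{m+1}v^{-1}u^{-m-1},\ u^mXu^{-m},\ X')$$
*is realizable in $B_{n+1}$. In particular, the closure of its product*
$$\beta=v^{-1}u^{-1}v^{m+1}X\,u^{-m}X'$$
*is a strong $\mathbb C$-boundary.*

*Proof.* Put $c=v^{-1}u^{-1}v$. The braid relation gives $c=uv^{-1}u^{-1}$ and $cvc^{-1}=u$. Inserting $c$ into the word is a stabilization, up to a cyclic shift and conjugation by $v$. Hurwitz moves then give
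$$(c,v,\dots,v,X,X')\to(u,\dots,u,c,X,X')\to(u^mcu^{-m},\,u^mXu^{-m},\,u,\dots,u,\,X').$$
Delete the $m$ letters $u$ by Lemma 2.1. The remaining product is $u^mcXu^{-m}X'=cv^mXu^{-m}X'=\beta$. $\square$

### 2.3. Fifteen strong $\mathbb C$-boundaries

Put $x=\bar212=12\bar1$ and $y=11\bar2\bar1\bar1$. Table 1 lists applications of Proposition 2.2.

**Table 1.**

| row | $n$ | $m$ | $X$ | $X'$ | $\beta$ up to conjugacy | closure |
|---|---|---|---|---|---|---|
| 1 | 2 | 1 | $a-2$ letters $1$ | $(1)$ | $\sigma_1^a\sigma_2^{-2}$ | $T_a\#T_2^*$, $a=2,3,4$ |
| 2 | 2 | 2 | $\varnothing$ | $(1)$ | $111\bar2\bar2\bar2$ | $T_3\#T_3^*$ |
| 3 | 2 | 1 | $\varnothing$ | $(1,1)$ | $\bar211\bar21$ | $W$ |
| 4 | 2 | 1 | $(1)$ | $(1,1)$ | $\bar2111\bar21$ | $6_2$ |
| 5 | 2 | 1 | $\varnothing$ | $(1,1,1)$ | $\bar211\bar211$ | $M$ |
| 6 | 4 | 1 | $\varnothing$ | $(1,1,3)$ | $\bar433\bar411$ | $(T_2\#T_2^*)\sqcup T_2$ |
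| 7 | 3 | 1 | $\varnothing$ | $(1,1,2)$ | $\bar322\bar311$ | $T_2\#T_2\#T_2^*$ |
| 8 | 3 | 1 | $\varnothing$ | $(x,x,2)$ | $\bar322\bar3\bar2112$ | $T_2\#T_2\#T_2^*$ |
| 9 | 3 | 1 | $(x,x)$ | $(2)$ | $\bar32112\bar3$ | $T_2\#T_2\#T_2^*$ |
| 10 | 3 | 1 | $(x)$ | $(x,2)$ | $\bar32\bar3112$ | $4_1\#T_2$ |
| 11 | 3 | 1 | $(x)$ | $(\bar121)$ | $112\bar1\bar32\bar3$ | $6_1$ |
| 12 | 3 | 1 | $(x)$ | $(\bar1\bar21)$ | $\bar3\bar3\bar231\bar21$ | $6_1^*$ |
| 13 | 3 | 1 | $\varnothing$ | $(y,2)$ | $\bar322\bar311\bar2\bar1\bar1$ | L6a4 (Borromean rings) |

*The input words are realizable.* In rows 1–11 they consist of positive bands. In row 12, stabilize $(1,1)$ and apply two Hurwitz moves:
$$(1,\bar1\bar21,1)\to(1,2,\bar1\bar21)\to(2,x,\bar1\bar21).$$
In row 13, start from the output $(22\bar1\bar2\bar2,1,1)$ of row 3. Exchange $1$ and $2$ by a conjugation and shift cyclically to obtain $(2,y,2)$.

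*The braids are as stated.* In rows 1–9 and 13, cancel the initial $v^{-1}$ of $\beta$ against the final $v$. In rows 10–12, use $22x=121$:
$$\begin{aligned}
\text{row 10:}\quad&\beta\sim\bar3\,121\,\bar3\,12\bar1\sim\bar32\bar3112,\\
\text{row 11:}\quad&\beta=\bar2\bar312\bar321\sim\bar312\bar3(21\bar2)=\bar312\bar3(\bar121)\sim112\bar1\bar32\bar3,\\
\text{row 12:}\quad&\beta=\bar2\bar31(2\bar3\bar2)1=\bar2\bar31(\bar3\bar23)1\sim\bar3\bar3\bar231\bar21.
\end{aligned}$$

*The closures are as stated.* Rows 1–6 and 11 show the usual braids of these links. Exchanging $1$ and $3$ turns row 12 into the mirror image of row 11.

In rows 7–10, $\sigma_1$ occurs only in one factor $11$. So the closure is the connected sum of $T_2$ with the closure of the remaining braid, which is $T_2\#T_2^*$ or $4_1$. In rows 7, 8, 9 the summand $T_2$ is attached to the strand starting in position 2, 3, 4, respectively. We thus obtain all three links of the form $T_2\#T_2\#T_2^*$.

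The braid in row 13 is conjugate to $2211\bar3\bar2\bar3\bar1\bar1=2211\bar2\bar3\bar2\bar1\bar1$. It destabilizes to $2211\bar2\bar2\bar1\bar1=(2\bar1)^3$, whose closure is the Borromean rings.

### 2.4. Seven more $\mathbb C$-boundaries

The following links are realized in [7]. We include the short proofs.

**Proposition 2.3.** *These links are $\mathbb C$-boundaries:*
$$T_2\sqcup T_2^*,\quad T_3\sqcup T_2^*,\quad T_4\sqcup T_2^*,\quad (T_2\#T_2)\sqcup T_2^*,\quad T_2\sqcup T_2\sqcup T_2^*,\quad T_3\sqcup T_3^*,\quad N^*.$$

*Proof.* Let $w'$ be a subword of a word $w$ of positive bands. The proof of Lemma 2.1 gives nested balls on which one curve $A$ cuts out $S(w')$ and $S(w)$. From the shell $S^3\times[0,1]$ between them, remove a thin neighborhood of a segment $\{p\}\times[0,1]$ that misses $A$. What remains is a ball whose boundary meets $A$ in $\partial S(w)\sqcup-\partial S(w')^*$. For the first five links take $w'=(1,1)$ in $B_2$, $B_2$, $B_2$, $B_3$, $B_4$, with $w=11$, $111$, $1111$, $1122$, $1133$, respectively. The extra strands of $w'$ in the last two cases bound separate disks of $S(w')$. We avoid them by shrinking the inner ball to one that contains only the Hopf band. For the sixth link take $w=w'=111$.

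For $N^*$, consider the quotient map $\mathbb C^2\to\mathbb R^3$ of the scalar circle action. A complex line through $0$ is the preimage of a ray. By a compactly supported isotopy of $\mathbb R^3\setminus\{0\}$, make this ray cross the unit sphere three times: outwards, inwards, outwards. The isotopy lifts to $\mathbb C^2$. The moved line meets the unit sphere in three Hopf fibers, one of them reversed, and this link is $N^*$. The inverse isotopy takes the unit ball to the required ball. $\square$

Each of the three classes is closed under $L\mapsto L\sqcup O$. For $\mathcal Q$, add a strand. For the other two, join $B$ by a thin tube missing $A$ to a small ball centered at a smooth point of $A\setminus B$.

## 3. Links with at most six crossings

### 3.1. The classification

Unlinks are quasipositive. All other links are covered by the following theorem.

**Theorem 3.1.** *Let $L$ be a non-empty link with at most six crossings and no split unknot.*

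*(a) $L\in\mathcal Q$ if and only if $L$ has a positive diagram or $L=N$.*

*(b) $L\in\mathcal{SB}\setminus\mathcal Q$ if and only if $L$ is one of the fifteen links of Table 1.*

*(c) $L\in\mathcal B\setminus\mathcal{SB}$ if and only if $L$ is one of the seven links of Proposition 2.3.*

*The answers for $L\sqcup O\sqcup\dots\sqcup O$ are the same as for $L$.*

This contains the classifications of [7] and [12]. The new assertions are that $T_3\sqcup T_3^*$ and $N^*$ are not strong.

By the link tables [8], every $L$ as in the theorem has a positive diagram, has a negative diagram, or occurs in Table 2 up to mirror image. The invariant $t$ is defined in §3.2. In the last two columns, a letter refers to a part of Theorem 3.1. A number refers to the case in §3.3 which shows that the link is not a $\mathbb C$-boundary.

**Table 2.**

| $L$ | $t(L)$ | $t(L^*)$ | $L$ | $L^*$ |
|---|---|---|---|---|
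| $W$, $T_3\#T_2^*$, $4_1\#T_2$, the three links $T_2\#T_2\#T_2^*$ | $0$ | $-2$ | b | 1 |
| $6_2$, $M$, $T_4\#T_2^*$ | $1$ | $-3$ | b | 1 |
| $6_1$, L6a4, $T_2\#T_2^*$, $T_3\#T_3^*$ | $-1$ | $-1$ | b | b |
| $4_1$, $6_3$, $R\#T_2^*$ | $-1$ | $-1$ | 2 | 2 |
| $G$ | $0$ | $-2$ | 3 | 1 |
| $N$ | $-1$ | $-3$ | a | c |
| $T_2\sqcup T_2^*$, $T_3\sqcup T_3^*$ | $-2$ | $-2$ | c | c |
| $T_4\sqcup T_2^*$ | $0$ | $-4$ | c | 1 |
| $T_3\sqcup T_2^*$, $(T_2\#T_2)\sqcup T_2^*$ | $-1$ | $-3$ | c | 2 |
| $4_1\sqcup T_2$ | $-1$ | $-3$ | 4 | 2 |
| $R\sqcup T_2^*$ | $-2$ | $-2$ | 4 | 4 |
| $T_2\sqcup T_2\sqcup T_2^*$ | $-2$ | $-4$ | c | 4 |
| $(T_2\#T_2^*)\sqcup T_2$ | $-1$ | $-3$ | b | 5 |

### 3.2. Two inequalities

Put $t(L)=s(L)-1$, where $s$ is Rasmussen's invariant [13] as extended to links by Beliakova and Wehrli [2]. It has the following properties.

**(T1)** If every component of an oriented cobordism $C\subset S^3\times[0,1]$ from $L_1$ to $L_2$ meets $L_1$, then $t(L_2)\ge t(L_1)+\chi(C)$. See [2] and [9, Thm. 1.5].

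**(T2)** $t(L_1\sqcup L_2)=t(L_1)+t(L_2)$. See [2].

**(T3)** For a connected positive, negative or alternating diagram, $t=b_+-b_--1$. Here $b_\pm$ is the first Betti number of the graph whose vertices are the Seifert circles and whose edges are the crossings of sign $\pm$. This is [1, Cor. 2.4] in different notation.

In particular, $t(O)=-1$, and $T=T(d,d)$ has $t(T)=d^2-2d$ and $t(T^*)=-t(T)-2$. Let $F\subset B^4$ be an oriented surface without closed components. Puncturing $F$ and applying (T1) gives
$$t(\partial F)\le-\chi(F).\tag{1}$$

Properties (T2) and (T3) give all the values in Table 2 except those for $N$ and $N^*$. These two are due to Ren [14, Thm. 1.1 and its corollary for mirror images]. They are used only for the new assertion about $N^*$.

A *model* of a non-empty link $L\subset S^3=\partial B^4$ is a connected oriented surface $\Sigma=F\cup C$ such that:

- $F\subset B^4$ is bounded by $L$;
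- $C\subset S^3\times[0,1]$ is a cobordism from $L$ to some $T=T(d,d)$;
- $\chi(\Sigma)\ge-t(T)$.

Let $C_\infty$ be the union of the components of $C$ that meet $T$. Put $C_0=C\setminus C_\infty$ and $L_\infty=L\cap C_\infty$. The model is *strong* if $C_0=\varnothing$. Since $\Sigma$ is connected, $L_\infty$ is non-empty and $F\cup C_0$ has no closed component.

**Lemma 3.2.** *If $L$ or $L\sqcup O\sqcup\dots\sqcup O$ is a (strong) $\mathbb C$-boundary, then $L$ has a (strong) model.*

*Proof.* Let $(A,B)$ realize $L$. Perturb a reduced equation of $A$ to a generic polynomial of the same degree $d$. This does not change $L$. The new curve meets a large round ball in a connected surface with boundary $T(d,d)$ and $\chi=2d-d^2$. By the disk theorem, the region between $\partial B$ and the large sphere is $S^3\times[0,1]$. So we have a model.

If $A\setminus B$ is connected, then each component of $L$ is joined to a fixed large sphere by a path in $A\setminus\operatorname{Int}B$. Such paths survive the perturbation, because Milnor fibers of reduced plane curve singularities are connected. They can then be continued to infinity by the maximum principle. Hence the model is strong.

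It remains to turn a model of $L\sqcup O$ into a model of $L$. Cut $\Sigma$ along $O$ and cap off both sides with copies of a disk in $S^3\setminus L$. This raises $\chi$ by 2 and leaves at most two components. Suppose there are two. If one of them is closed and misses $L$, discard it. Otherwise both enter $S^3\times(0,1)$, and we join them there by a tube. Either step lowers $\chi$ by at most 2. The condition $C_0=\varnothing$ is preserved throughout. $\square$

**Proposition 3.3.** *Every model of $L$ satisfies*
$$\chi(F)\ge t(L^*)+2,\tag{2}$$
$$\chi(F)+\chi(C_0)\ge-t(L_\infty).\tag{3}$$
*In particular, a strong model satisfies $\chi(F)\ge-t(L)$.*

*Proof.* Every component of $C$ meets $L$, since $\Sigma$ is connected. Apply (T1) to the mirror image of $C$:
$$t(L^*)+\chi(C)\le t(T^*)=-t(T)-2\le\chi(F)+\chi(C)-2.$$
Next apply (T1) to $C_\infty$, read from $T$ to $L_\infty$:
$$t(L_\infty)\ge t(T)+\chi(C_\infty)\ge-\chi(\Sigma)+\chi(C_\infty)=-\chi(F)-\chi(C_0).\qquad\square$$

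Inequality (2) plays the role of the mirror restrictions in [3, §1] and [7, Prop. 3.7].

The boundaries of distinct components of $F$ have linking number zero. Likewise, the boundary of a component of $C_0$ has linking number zero with the rest of $L$. Call $L$ *disk-free* if no slice component of $L$ has linking number zero with the rest of $L$. For such a link, all components of $F$ and of $C_0$ have $\chi\le0$. The knots $3_1$, $4_1$, $6_3$ are not slice, since their determinants $3$, $5$, $13$ are not squares. Apart from this, disk-freeness is checked below by linking numbers alone.

### 3.3. Proof of Theorem 3.1

Positive links are quasipositive [11], [17]. So is $N$, the closure of $(\bar1\bar1211)\cdot2$. The other realizations, with or without split unknots, were given in §2. Three negative statements remain. For the last two we rule out models, so Lemma 3.2 takes care of split unknots.

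**The links of Table 1 are not quasipositive.** Let $\operatorname{ord}L$ be the lowest degree in $\alpha$ of the HOMFLY polynomial, normalized by $\alpha^{-1}P_+-\alpha P_-=zP_0$ and $P_O=1$. The closure of an $n$-braid with exponent sum $e$ satisfies $\operatorname{ord}L\ge e-n+1$ [6], [10]. If the braid is quasipositive, then $t(L)\le e-n$ by (1). Hence $\operatorname{ord}L>t(L)$ for $L\in\mathcal Q$; compare [3, Thm. 3.2].

The standard polynomials [8] give the following values.

| $L$ | $T_2$ | $T_3$ | $T_4$ | $T_2^*$ | $T_3^*$ | $4_1$ | $W$ | $6_2$ | $M$ | $6_1$ | $6_1^*$ | L6a4 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\operatorname{ord}L$ | $1$ | $2$ | $3$ | $-3$ | $-4$ | $-2$ | $-1$ | $0$ | $0$ | $-2$ | $-4$ | $-2$ |

Under connected sums the values of $\operatorname{ord}$ add. Under split sums they add and then drop by 1. Thus $\operatorname{ord}L<t(L)$ for all fifteen links. A split unknot lowers both sides by 1.

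**The links of Proposition 2.3 have no strong model.** A strong model has $\chi(F)\ge-t(L)$. The six split links are disk-free, so $\chi(F)\le0$. This excludes the five of them with $t<0$.

For $T_4\sqcup T_2^*$, the surface $F$ would consist of two annuli. By linking numbers, one of them is bounded by $T_4$. This contradicts (1), since $t(T_4)=2$.

For $N^*$, the surface $F$ would consist of three disjoint disks. But the components of $N^*$ are linked.

**The remaining links have no model.** Suppose that $L$ has one.

*Case 1: $t(L^*)\ge0$.* By (2), $\chi(F)\ge2$. By (1) applied to the mirror image of $F$, $\chi(F)\le0$. This contradiction excludes the links marked 1. It also excludes all links with a negative diagram, since a positive link without split unknots has $t\ge0$ by (T2) and (T3).

*Case 2: the links marked 2.* They have $t(L^*)=-1$, so $\chi(F)\ge1$ by (2). This is impossible because they are disk-free.

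*Case 3: $L=G$.* The surface $F$ is connected, since the linking number is non-zero. By (2) it is an annulus. We rule this out by the classical Seifert form argument (see [5] for the general theory).

Let $V$ be the plumbing that defines $G$. The closed surface $V\cup F$ has genus 2 and bounds an oriented 3-manifold in $B^4$. The kernel of the induced map on $H_1(\,\cdot\,;\mathbb Q)$ has dimension 2. It therefore meets the 3-dimensional subspace $H_1(V;\mathbb Q)$ non-trivially, and the Seifert form vanishes on the intersection. In the basis of suitably oriented core circles, the associated quadratic form is
$$q=-a^2+b^2-c^2+ab+bc,\qquad 4q=6b^2-(2a-b)^2-(2c-b)^2.$$
It has no non-zero rational zero, because 6 is not a sum of two rational squares. This is a contradiction.

*Case 4: $L$ is $T_2\sqcup4_1$, $R\sqcup T_2^*$, $T_2\sqcup R^*$ or $T_2\sqcup T_2^*\sqcup T_2^*$.* These links are disk-free, so (3) gives $t(L_\infty)\ge0$. The only non-empty sublink with $t\ge0$ is the first summand, which has $t=0$. So $L_\infty$ is this summand, and all components of $F$ and $C_0$ are annuli.

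Since $F\cup C_0$ has no closed component, these annuli form one chain, lying alternately in $F$ and in $C_0$. Number the components of $L$ along the chain as $K_1,\dots,K_r$. Then $r$ is even and $L_\infty=K_1\cup K_r$. Each pair $K_i\cup K_{i+1}$ has linking number zero with the rest of $L$. We now argue by linking numbers, as in [12, Prop. 3.4].

The first link has $r=3$, which is odd. For the second and third, $K_1\cup K_2$ has linking number $\pm1$ with the rest. For the fourth, both $K_2\cup K_3$ and $K_3\cup K_4$ would have to be summands $T_2^*$, which is impossible.

*Case 5: $L=(T_2\#T_2^*)\sqcup T_2^*$.* By (2), $\chi(F)\ge1$. Only the middle component $K$ of $T_2\#T_2^*$ can bound a disk of $F$. Hence $F$ consists of this disk and two annuli. The boundary of each annulus has linking number zero with $K$. So $F=F_1\sqcup F_2$, where $\partial F_1=T_2\#T_2^*$ and $\partial F_2=T_2^*$.

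Since $L$ is split, a copy of $F_1$ fits into a collar of $\partial B^4$ disjointly from the product cylinder over $\partial F_2$. Add this copy and this cylinder to $C$, and keep $F_2$ as the inner part. The total surface is still diffeomorphic to $\Sigma$. We obtain a model of $T_2^*$, contrary to Case 1. $\square$

## 4. Concluding remarks

### 4.1. The general band construction

In [12, Prop. 2.1], a quasipositive closed braid $L$ carries a collection $\mathbf b$ of disjoint surgery bands. It is transformed by braid isotopies and by insertions of positive crossings away from $\mathbf b$. At the end, each band merely cuts off a small unknot, as in [12, Fig. 1]. The conclusion is that the result $L_{\mathbf b}$ of surgery on the original link is a $\mathbb C$-boundary.

This also follows quickly from (R2). Append the trace of the transformation to a positive braided surface for $L$. The result is a positive braided surface $S$. Next append the saddles along the bands and cap off the small unknots. Each saddle cancels its cap, so the surface is still isotopic to $S$. The bands avoid the inserted crossings, so their saddles can be lowered to the start of the transformation. Then $L_{\mathbf b}$ is a level of a surface isotopic to $S$.

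### 4.2. Questions

The link $N^*$ is a non-split $\mathbb C$-boundary that is not strong. This answers [12, Question 4.7] affirmatively, with the candidate proposed there.

For any knot $K$ we have $t(K\sqcup-K^*)=-2$. By Proposition 3.3, the link $K\sqcup-K^*$ can therefore be strong only if $K$ is slice. This answers [12, Question 4.5] for non-slice knots.

Our proof shows that a link with at most six crossings is a (strong) $\mathbb C$-boundary exactly when it has a (strong) model.

**Question 4.1.** Does this equivalence hold for all links?

An affirmative answer would make every slice knot a $\mathbb C$-boundary.
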